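\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\newcommand{\vb}{v_{\mathrm{B}}}
\newcommand{\tc}{t_{\mathrm{c}}}
\newcommand{\ttc}{\tilde{t}_{\mathrm{c}}}
\newcommand{\xm}{x_{\mathrm{max}}}
\newcommand{\pmx}{p_{\mathrm{max}}}
\newcommand{\kb}{k_{\mathrm{B}}}
\newcommand{\lb}{\lambda_{\mathrm{B}}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\begin{titlepage}
\begin{center}
\bfseries BOHMIAN TRAJECTORIES AT THE DECOHERENCE THRESHOLD
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1.5cm}
\begin{center}
\textbf{Abstract}\\
\vspace{0.35cm}
\parbox{10.5cm}{The hypothesis that decoherence makes Bohmian trajectories
classical is examined for a particle coupled to a thermal bath of
oscillators. Its truth is shown to depend on which ensemble of pure states
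the thermal state describes. For the ensemble of energy eigenstates,
decoherence is sufficient: the trajectory obeys Newton's law in the
classical limit, for arbitrary initial states, anharmonic potentials and
any band-limited spectral density. No other ensemble achieves this with
less decoherence. For the ensemble of coherent states the hypothesis is
false. When the damping rate satisfies $\hbar^2\ll\gamma\ll\hbar$, at fixed
temperature, a highly excited oscillator follows its classical orbit in
the first ensemble and stays at rest in the second, although the density
matrices are identical. For an Ohmic bath of energy eigenstates the
velocity becomes classical on the same time-scale as the Wigner function
loses its fringes. These results answer two questions raised by Appleby.}
\end{center}
\end{titlepage}

\section{Introduction}
\label{sec:intro}

The Bohmian trajectory of an isolated particle need not become classical
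as $\hbar\to0$. A particle in a real energy eigenstate does not move at
all, and non-classical motion is typical of highly excited
states~\cite{App1}. Convergence to Newtonian motion has been proved for
narrow wave packets~\cite{DR}. It also holds for WKB states up to the first
caustic, but in general no further~\cite{MPS,FKMS}. The usual remedy is to
appeal to the environment~\cite{BH,Allori,Rosaler,Toros,Romano}. In this
paper we determine how much decoherence that remedy requires, and whether
decoherence is all that it requires.

The closest earlier work is Appleby's~\cite{App2}. He coupled an oscillator
in an approximate energy eigenstate to a heat bath, which he took to be an
ensemble of coherent states. Using the WKB, weak coupling and short time
approximations, he found that the Bohmian velocity is probably close to a
classical value after a time $\ttc$. This is much later than the time $\tc$
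at which the Wigner function loses its fringes. He left two questions open.
Would the conclusion change if the bath were taken to be an ensemble of
energy eigenstates? And does every process which produces decoherence also
produce classical trajectories?

There is a known reason for caution about the second question. The Bohm
interpretation needs the branches of the environment to be separated in
configuration space, which is stronger than being
orthogonal~\cite{Rosaler,Romano}, and detectors can be designed for which
the difference matters~\cite{ESSW}. Romano~\cite{Romano} poses the problem
of checking this condition in the standard models of decoherence.
Toro\v{s}, Donadi and Bassi~\cite{Toros} obtain classical motion from
instantaneous collisions which write the position directly into a pointer
coordinate. Results about the reduced density matrix, such as the sharp
correspondence threshold of ref.~\cite{HRR} or the velocity field studied
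in ref.~\cite{MM}, cannot decide either question, because they are the same
for every ensemble.

We work with the Hamiltonian~\cite{CL}
\begin{equation}
\hat H=\frac{\hat p^2}{2m}+V(\hat x)+\frac12\Gamma(0)\hat x^2
+\sum_{r=1}^N\left(\frac{\hat p_r^2}{2m_r}+\frac12m_r\omega_r^2\hat x_r^2\right)
+\hat x\hat B,\qquad \hat B=\sum_{r=1}^N\kappa_r\hat x_r .
\label{eq:H}
\end{equation}
The potential $V$ is smooth, and each of its derivatives of order two or
more is bounded. The frequencies lie in $(0,\Omega]$. The spectral density
and the friction kernel are
\begin{equation*}
I(\nu)=\sum_r\frac{\kappa_r^2}{2m_r\omega_r}\delta(\nu-\omega_r),\qquad
\Gamma(t)=2\int_0^\Omega d\nu\,\frac{I(\nu)}{\nu}\cos\nu t .
\end{equation*}
We take the continuum limit $N\to\infty$, in which
$\max_r\kappa_r^2/(m_r\omega_r^2)\to0$ and $I(\nu)/\nu$ converges weakly to
an integrable function. This limit is always taken first. Thus a statement
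about $\hbar\to0$ is asserted on the understanding that $N$ is sufficiently
large at each stage. We say that the spectral density has \emph{fixed
shape} if its limit is $\gamma I_0(\nu)$, where the non-zero function $I_0$
and the cut-off $\Omega$ do not depend on $\hbar$. The damping rate
$\gamma$ and the temperature $T>0$ may always depend on $\hbar$.

Initially the particle is in a state $\psi$, and the bath is in one of the
states $\phi_\alpha$ of an ensemble whose density matrix is thermal. The
probabilities are $\rho_\alpha$, with sums over $\alpha$ read as integrals
where necessary. All these states are Schwartz functions. Two ensembles
are of particular interest. The \emph{energy ensemble} consists of products
of number states, with Boltzmann weights. The \emph{coherent ensemble}
consists of products of coherent states, weighted by the thermal
$P$-function. The configuration is distributed according to
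$|\Psi_\alpha(t)|^2$, where
$\Psi_\alpha(t)=e^{-it\hat H/\hbar}\psi\otimes\phi_\alpha$. We write $X(t)$
and $\vb(t)$ for the Bohmian position and velocity of the particle, and
$F(t)$ for the force
\begin{equation*}
F=-V'(x)-\Gamma(0)x-B
\end{equation*}
evaluated at the actual configuration. The symbol $\Ex$ denotes an average
over $\alpha$ and the initial configuration. Time is restricted to an
arbitrary fixed interval $[0,t_1]$.

Decoherence is governed by
\begin{equation*}
S(\nu)=\frac{I(\nu)}{\hbar}\coth\frac{\hbar\nu}{2\kb T},\qquad
\Lambda=\int_0^\Omega d\nu\,S(\nu).
\end{equation*}
Indeed, for two paths differing by $y(s)$ the influence functional has
modulus~\cite{FV,CL}
\begin{equation*}
\exp\biggl[-\frac12\int d\nu\,S(\nu)
\Bigl|\int_0^{t}ds\,y(s)e^{i\nu s}\Bigr|^2\biggr].
\end{equation*}
If the shape is fixed, $\Lambda$ is of order
$\gamma(\kb T+\hbar\Omega)/\hbar^2$, and $S$ is at least a constant times
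$\Lambda I_0$. Since the Fourier transform of $y$ is analytic, every pair of
distinct paths then decoheres if and only if $\Lambda\to\infty$. The
mechanical effect of the bath is governed instead by $\Gamma(0)$ and by the
mean square thermal force $\hbar^2\Lambda$. We always assume that these two
quantities stay bounded, and we call the coupling \emph{weak} if they tend
to zero.

We will establish the following three results, in the limit $\hbar\to0$.

\medskip\noindent
\textbf{(A)} \emph{Let $V=m\omega^2x^2/2$ and let $\psi$ be an eigenstate
of fixed energy. Suppose that the shape is fixed and the coupling is weak.
If $\Lambda$ stays bounded, there is no ensemble for which $X$ converges in
distribution to the classical motion. If $\gamma/\hbar\to0$, then in the
coherent ensemble $\Ex\sup_t|X(t)-X(0)|\to0$, however large $\Lambda$ may
be.}

\medskip\noindent
\textbf{(B)} \emph{Let $V$ be any potential of the class described, and
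let $\psi$ be any family of states with $\nm{\hat x\psi}$ and
$\nm{\hat p\psi}$ bounded. Suppose that the shape is fixed and that
$\Lambda\to\infty$. Then in the energy ensemble, for every $\delta>0$,}
\begin{equation}
\sup_{\delta\le s\le t\le t_1}
\Ex\,\Bigl|m\vb(t)-m\vb(s)-\int_s^t du\,F(u)\Bigr|^2\to0 .
\label{eq:Newton}
\end{equation}
\emph{At each $t>0$, the characteristic function of $(X,m\vb)$ differs from
the Fourier transform of the reduced Wigner function by an amount which
tends to zero pointwise. Suppose in addition that the coupling is weak, and
that the Wigner function of $\psi$ tends weakly to a probability measure
$\mu_0$. Then $X$ converges in distribution, in $C[0,t_1]$, to the solution
of $m\ddot x=-V'(x)$ with initial data drawn from $\mu_0$.}

\medskip\noindent
\textbf{(C)} \emph{Let $V$ and $\psi$ be as in (A), and let the bath be
Ohmic, under the conditions given in Section~\ref{sec:times}. In the energy
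ensemble the velocity is classical for $t\gg\tc$. In every ensemble it
tends to zero for $t\ll\tc$. In the coherent ensemble it tends to zero for
$t\ll\ttc$.}

\medskip
Results (A) and (B) show that, for the energy ensemble, decoherence is the
necessary and sufficient condition for all initial states to move
classically. They also show that the ensemble matters. At fixed $T$, with
$\gamma\propto\hbar^{3/2}$, both results apply. The particle then oscillates
classically in one ensemble and stays at rest in the other.

We prove (A) in Section~\ref{sec:rest}. In Section~\ref{sec:record} we
construct a record of the particle's history from the positions of the
bath oscillators. In Section~\ref{sec:traj} we follow this record along the
Bohmian trajectory, and obtain (B). Section~\ref{sec:times} deals with (C).
The estimates which are needed to pass to the continuum limit are given in
the appendices.

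\section{Decoherence without Classical Motion}
\label{sec:rest}

We first fix some notation. For a Heisenberg operator $\hat O(t)$, which
may depend on $\alpha$, we write
\begin{equation*}
\|\hat O(t)\|^2=\sum_\alpha\rho_\alpha\|\hat O(t)\,\psi\otimes\phi_\alpha\|^2 .
\end{equation*}
For a random variable, $\nm{\,\cdot\,}$ is the root mean square. A subscript
$0$ on a bath operator denotes evolution under the free bath Hamiltonian,
so that $\|\hat B_0(t)\|^2=\hbar^2\Lambda$. Constants denoted by $C$ may
change from line to line. Eliminating the bath from the Heisenberg
equations gives the quantum Langevin equation~\cite{FLO}
\begin{equation}
\frac{d\hat p}{dt}=\hat F(t)=-V'(\hat x(t))-\hat B_0(t)-\Gamma(t)\hat x(0)
-\frac1m\int_0^tds\,\Gamma(t-s)\hat p(s).
\label{eq:Lang}
\end{equation}

In the rest of this section $V=m\omega^2x^2/2$, the coupling is weak, and
the ensemble is arbitrary. The state $\psi$ is a real eigenfunction of
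fixed energy $E$. Set
\begin{equation*}
\pmx=(2mE)^{1/2}=m\omega\xm,\qquad \lb=\hbar/\pmx .
\end{equation*}
Then $\nm{\hat p\psi}^2=\pmx^2/2$ and $\|\hat p^2\psi\|\le\pmx^2$.

Eq.~(\ref{eq:Lang}) is now linear, and its solution is
\begin{equation}
\hat x(t)=A(t)\hat x+G(t)\hat p+\hat\zeta(t),\qquad
\hat\zeta(t)=-\int_0^tds\,G(t-s)\hat B_0(s).
\label{eq:sol}
\end{equation}
Here $A$ and $G$ are the solutions of
\begin{equation*}
m\ddot y+m\omega^2y+\Gamma(t)y(0)+\int_0^tds\,\Gamma(t-s)\dot y(s)=0
\end{equation*}
with $(y,\dot y)$ initially equal to $(1,0)$ and $(0,1/m)$ respectively.
We have $|\Gamma(t)|\le\Gamma(0)\to0$. By Gronwall's inequality, $A$ and $G$
converge in $C^1[0,t_1]$ to $\cos\omega t$ and $(\sin\omega t)/(m\omega)$.
It follows that $\|\hat\zeta\|$ and $\|d\hat\zeta/dt\|$ tend to zero.

Fix $t$. Introduce the rotated operators
\begin{equation*}
\hat x_\theta=\hat x\cos\theta+\frac{\hat p}{m\omega}\sin\theta,\qquad
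\hat p_\theta=\hat p\cos\theta-m\omega\hat x\sin\theta ,
\end{equation*}
and choose $\theta$ and $\ell>0$ so that
$A\hat x+G\hat p=\ell\hat x_\theta$. Then
$m\dot A\hat x+m\dot G\hat p=\ell'\hat p_\theta+\ell''\hat x_\theta$, where
$\ell,\ell'\to1$ and $\ell''\to0$ uniformly in $t$. The rotation is
generated by the oscillator Hamiltonian, so it changes $\psi$ only by a
phase. Composing $e^{-it\hat H/\hbar}$ with the inverse rotation, we obtain
a unitary $\hat W$ such that
$\Psi_\alpha(t)=\hat W(\psi\otimes\phi_\alpha)$ up to a phase, and
\begin{equation}
\hat W^\dagger\hat x\hat W=\ell\hat x+\hat\zeta,\qquad
\hat W^\dagger\hat p\hat W=\ell'\hat p+\ell''\hat x+m\,d\hat\zeta/dt .
\label{eq:W}
\end{equation}

Let $\bar\zeta_\alpha$ and $\sigma_\alpha^2$ be the mean and variance of
$\hat\zeta$ in the state $\phi_\alpha$. Write $\hat W=\hat M\hat Y$, where
\begin{equation*}
\hat Y=\exp\bigl[-i\hat p(\hat\zeta-\bar\zeta_\alpha)/(\hbar\ell)\bigr].
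\end{equation*}
Then $\hat M^\dagger\hat x\hat M=\ell\hat x+\bar\zeta_\alpha$. So $\hat M$
carries real functions of $\hat x$ into real functions of $\hat x$.
Moreover $\hat p\psi$ is $i$ times a real function times $\psi$, almost
everywhere. Consequently the wave functions
\begin{equation*}
\Psi'=\hat M(\psi\otimes\phi_\alpha),\qquad
\Phi'=\hat M(\hat p\psi\otimes\phi_\alpha)
\end{equation*}
satisfy $\re(\Psi'^*\Phi')=0$ almost everywhere in configuration space.

Let $\Psi$ and $\Phi$ be defined in the same way with $\hat W$ in place of
$\hat M$. The inequality $|e^{iz}-1|\le|z|$ gives
\begin{equation*}
\nm{\Psi-\Psi'}\le\frac{\nm{\hat p\psi}\sigma_\alpha}{\hbar\ell},\qquad
\nm{\Phi-\Phi'}\le\frac{\|\hat p^2\psi\|\sigma_\alpha}{\hbar\ell}.
\end{equation*}
Hence
\begin{equation*}
\int|\re(\Psi^*\Phi)|\le\nm{\Psi-\Psi'}\nm{\Phi}+\nm{\Phi-\Phi'}
\le\frac{3\pmx\sigma_\alpha}{2\ell\lb}.
\end{equation*}
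The guidance equation is $m\vb|\Psi|^2=\re(\Psi^*\hat p\Psi)$. By
Eq.~(\ref{eq:W}), $\hat p\Psi-\ell'\Phi$ tends to zero in mean square
over $\alpha$. We conclude that, uniformly on $[0,t_1]$,
\begin{equation}
\Ex|m\vb(t)|\le\Bigl(\frac32+o(1)\Bigr)\pmx\frac{\sigma(t)}{\lb}+o(1),
\qquad \sigma^2=\sum_\alpha\rho_\alpha\sigma_\alpha^2 .
\label{eq:rest}
\end{equation}
In words, the particle stays at rest until the displacement caused by the
bath has a \emph{quantum} uncertainty comparable with the de Broglie
wavelength. The spread of the means $\bar\zeta_\alpha$ contributes to
decoherence, but it does not enter this bound.

Put $\tilde G(\nu)=\int_0^tds\,G(s)e^{i\nu s}$. In any ensemble $\sigma^2$
is at most the thermal variance. In the coherent ensemble it equals the
vacuum variance. Thus
\begin{align}
\sigma^2&\le\hbar^2\int d\nu\,S(\nu)|\tilde G(\nu)|^2
&&\text{(any ensemble)},\label{eq:sigany}\\
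\sigma^2&=\hbar\int d\nu\,I(\nu)|\tilde G(\nu)|^2
&&\text{(coherent ensemble)}.\label{eq:sigcoh}
\end{align}

Now let the shape be fixed, and note that $|\tilde G|\le Ct^2$. If
$\Lambda$ is bounded, Eqs.~(\ref{eq:rest}) and~(\ref{eq:sigany}) give
\begin{equation*}
\Ex|X(t)-X(0)|\le Ct^3+o(1).
\end{equation*}
Any limit in distribution obeys the same bound, by Fatou's lemma. The
classical ensemble, which is uniform in phase on the orbit, has mean
displacement $(4/\pi)\xm|\sin(\omega t/2)|$. It therefore violates the bound
at small $t$. For the coherent ensemble Eq.~(\ref{eq:sigcoh}) gives
$\sigma/\lb\le C(\gamma/\hbar)^{1/2}$. If this tends to zero, so does
$\Ex\int_0^{t_1}dt\,|\vb|$. This proves (A).

\section{The Record Stored in the Positions of the Bath}
\label{sec:record}

From now on $V$ and $\psi$ are general, and we use the energy ensemble, so
that $\alpha=(n_1,\dots,n_N)$. In this section all parameters other than
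$N$ are held fixed. Define
\begin{equation*}
q_r=\Bigl(\frac{m_r\omega_r}{\hbar}\Bigr)^{1/2}x_r,\qquad
\hat\pi_r=-i\frac{\partial}{\partial q_r},\qquad
g_r=\frac{\kappa_r}{(\hbar m_r\omega_r)^{1/2}} .
\end{equation*}
The interaction is $\hbar\hat x\sum_rg_r\hat q_r$, and
\begin{equation}
S(\nu)=\frac12\sum_rg_r^2\,\Ex(2n_r+1)\,\delta(\nu-\omega_r).
\label{eq:Sg}
\end{equation}

The particle displaces each oscillator slightly. In an excited state this
displacement is much smaller than the width of the wave function, so a
linear function of the $q_r$ is a poor record of it. However, the Hermite
function $\varphi_n$ has nodes, which make it sensitive to small shifts.
The Fisher information of $\varphi_n^2$ with respect to a shift is $4n+2$.
This enhancement is known in metrology~\cite{Wolf}, as is the optimality of
position measurements on real wave functions~\cite{VG}. It involves the
same factor $2n+1$ as Eq.~(\ref{eq:Sg}), and we will exploit that
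coincidence.

Let $0\le\chi_n\le1$ be a smooth, even function of compact support which
vanishes near the zeros of $\varphi_n$. We take $\chi_n=0$ when $n$ exceeds
some $n_+$. Define
\begin{equation}
U_n=-\chi_n\frac{\varphi_n'}{\varphi_n},\qquad
\hat z_n=U_n'\Bigl(\hat\pi+i\frac{\varphi_n'}{\varphi_n}\Bigr)+i\beta_nq,\qquad
\beta_n=2\int dq\,qU_n\varphi_n^2 .
\label{eq:Uz}
\end{equation}
The operator $\hat z_n$ differs from $U_n'\hat\pi$ by $i$ times a real
function. This addition will have no effect on the Bohmian time derivative,
but it removes the large fluctuations which the cut-off produces near the
nodes. Set
\begin{equation*}
J_n=\int dq\,U_n'\varphi_n^2=2\int dq\,\chi_n\varphi_n'^{\,2}.
\end{equation*}
Then $0\le J_n\le2n+1$. As $\chi_n\to1$ almost everywhere, $J_n\to2n+1$
and $\beta_n\to1$.

Let $\av{\,\cdot\,}$ denote the expectation in $\varphi_n$. The function
$U_n$ is odd, and $\hat z_n\varphi_n=i\beta_nq\varphi_n$. Therefore
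\begin{equation}
\av{U_n}=\av{\hat z_n}=0,\qquad \nm{U_n\varphi_n}^2\le n+\tfrac12,\qquad
\nm{\hat z_n\varphi_n}^2=\beta_n^2(n+\tfrac12).
\label{eq:norms}
\end{equation}
We also have
\begin{equation}
[q,U_n]=0,\quad \av{[\hat\pi,U_n]}=-iJ_n,\quad
\av{[q,\hat z_n]}=iJ_n,\quad \av{[\hat\pi,\hat z_n]}=0 .
\label{eq:comm}
\end{equation}
Only the last of these needs comment. The first term in $\hat z_n$
annihilates $\varphi_n$, so it contributes
\begin{equation*}
\int dq\,U_n'(\varphi_n\varphi_n''-\varphi_n'^{\,2})
=-\int dq\,U_n(\varphi_n\varphi_n'''-\varphi_n'\varphi_n'')
=-2\int dq\,qU_n\varphi_n^2 ,
\end{equation*}
where we used $\varphi_n''=(q^2-2n-1)\varphi_n$. The second term contributes
$+\beta_n$, and the two cancel.

Let $f$ be a real continuous function on $[0,\Omega]$, and let
$0\le\xi\le1$ be a continuous cut-off which vanishes near $\nu=0$. We define
the record $R$, and a companion operator $\hat Z$, by
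\begin{equation}
R=\sum_rc_rU_{n_r}(q_r),\qquad \hat Z=\sum_rc_r\omega_r\hat z_{n_r},\qquad
c_r=\tfrac12\,\omega_rf(\omega_r)\xi(\omega_r)g_r ,
\label{eq:RZ}
\end{equation}
where $\hat z_{n_r}$ acts on the $r$th oscillator. Along a Bohmian
trajectory
$dq_r/dt=\omega_r\re(\hat\pi_r\Psi_\alpha/\Psi_\alpha)$. The imaginary
functions in Eq.~(\ref{eq:Uz}) drop out when the real part is taken, so we
have the exact relation
\begin{equation}
\frac{dR}{dt}=\re\frac{\hat Z\Psi_\alpha}{\Psi_\alpha}.
\label{eq:dR}
\end{equation}

Both $\hat R$ and $\hat Z$ have the form $\hat O=\sum_rd_r\hat o_r$, with
$\hat o_r$ acting on one oscillator. It is shown in
Appendix~\ref{app:resp} that such a sum responds linearly to the particle:
\begin{equation}
\lim_{N\to\infty}\sup_{t\le t_1}
\Bigl\|\hat O(t)-\hat O_0(t)-\int_0^tds\,\mathcal K(t-s)\hat x(s)\Bigr\|=0,
\label{eq:resp}
\end{equation}
where
\begin{equation*}
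\mathcal K(u)=i\sum_rd_rg_r\,\Ex
\av{[\hat q_r\cos\omega_ru-\hat\pi_r\sin\omega_ru,\hat o_r]} .
\end{equation*}
No expansion in $\gamma$ is involved, and $\hat x(s)$ is the exact
Heisenberg operator. By Eq.~(\ref{eq:comm}), the kernels for $\hat R$ and
$\hat Z$ are respectively
\begin{equation*}
-\sum_rc_rg_r\,(\Ex J_{n_r})\sin\omega_ru,\qquad
-\sum_rc_rg_r\omega_r\,(\Ex J_{n_r})\cos\omega_ru .
\end{equation*}
Let $N\to\infty$, and then remove the cut-offs $\xi$, $n_+$ and $\chi_n$.
By Eq.~(\ref{eq:Sg}) and dominated convergence, these kernels tend in
$L^1[0,t_1]$ to $K'(u)$ and $K''(u)$, where
\begin{equation}
K(u)=\int_0^\Omega d\nu\,f(\nu)S(\nu)\cos\nu u .
\label{eq:K}
\end{equation}

It remains to bound the free terms $\hat R_0(t)$ and $\hat Z_0(t)$. Each
summand has zero mean and each oscillator is in a stationary state.
Distinct summands therefore produce orthogonal vectors when applied to
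$\phi_\alpha$. By Eqs.~(\ref{eq:Sg}) and~(\ref{eq:norms}), the limiting norms
are at most $\eta_1$ and $\eta_2\max_n|\beta_n|$, where
\begin{equation}
\eta_j^2=\frac14\int_0^\Omega d\nu\,\nu^{2j}f(\nu)^2S(\nu).
\label{eq:eta}
\end{equation}
We conclude that, given $\epsilon>0$, the cut-offs can be chosen so that
for all large $N$ and all $t\le t_1$
\begin{equation}
\begin{split}
\Bigl\|\hat R(t)-\int_0^tds\,K'(t-s)\hat x(s)\Bigr\|&\le\eta_1+\epsilon,\\
\Bigl\|\hat Z(t)-\int_0^tds\,K''(t-s)\hat x(s)\Bigr\|&\le\eta_2+\epsilon .
\end{split}
\label{eq:record}
\end{equation}
The signal $K$ is proportional to $fS$, while the noise is proportional to
$fS^{1/2}$. The quality of the record is thus determined by the same
function $S$ as the decoherence.

\section{Calculation of the Trajectory}
\label{sec:traj}

We use the familiar expression of the Bohmian velocity as a weak
value~\cite{Wiseman}, and the fact that a weak value is a best estimate
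given the configuration~\cite{Hall}. Specifically, let $\hat O$ be an
operator and $\mathcal G$ a real function of the configuration. Since
$|\re z|\le|z|$, and since the configuration is
$|\Psi_\alpha|^2$-distributed at every time,
\begin{equation}
\Bigl\|\re\frac{\hat O\Psi_\alpha}{\Psi_\alpha}-\mathcal G\Bigr\|
\le\|\hat O(t)-\hat{\mathcal G}(t)\| ,
\label{eq:weak}
\end{equation}
where the left-hand side is evaluated on the trajectory at time $t$.

Let $M_0$, $M_1$ and $M_2$ be upper bounds on $[0,t_1]$ for $\nm{\hat p(t)}$,
$\|\hat F(t)\|$ and $\|d\hat F/dt\|$. Appendix~\ref{app:mom} shows that they
can be chosen independently of $N$ and $\hbar$, and that only $M_2$ depends
on $\Omega$.

Put $K_t(u)=K(u)-K(t)$, and consider the function of the configuration
\begin{equation*}
P_t=mR+mK_t(0)\,x .
\end{equation*}
By Eq.~(\ref{eq:dR}), its derivative along the trajectory is
$\re(\hat Z_t\Psi_\alpha/\Psi_\alpha)$, where
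\begin{equation*}
\hat Z_t=m\hat Z+K_t(0)\hat p-mK'(t)\hat x .
\end{equation*}
Integrate by parts in Eq.~(\ref{eq:record}), once in the first line and
twice in the second. Using $K_t(t)=0$ and $K'(0)=0$, we find
\begin{gather*}
\Bigl\|\hat P_t(t)-\int_0^tdu\,K_t(u)\hat p(t-u)\Bigr\|\le m(\eta_1+\epsilon),\\
\Bigl\|\hat Z_t(t)-\int_0^tdu\,K_t(u)\hat F(t-u)
+mK'(t)\bigl(\hat x(t)-\hat x(0)\bigr)\Bigr\|\le m(\eta_2+\epsilon).
\end{gather*}
Define
\begin{equation*}
e_0=\Bigl|1-\int_0^tdu\,K_t(u)\Bigr|,\qquad
e_1=\int_0^tdu\,u|K_t(u)|,\qquad e_2=t|K'(t)| .
\end{equation*}
Since $\nm{\hat p(t-u)-\hat p(t)}\le uM_1$ and
$\|\hat F(t-u)-\hat F(t)\|\le uM_2$, it follows that
\begin{equation}
\begin{split}
\|\hat P_t(t)-\hat p(t)\|&\le\Delta_1:=m(\eta_1+\epsilon)+e_0M_0+e_1M_1,\\
\|\hat Z_t(t)-\hat F(t)\|&\le\Delta_2:=m(\eta_2+\epsilon)+e_0M_1+e_1M_2+e_2M_0 .
\end{split}
\label{eq:Delta}
\end{equation}
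Both $P_t$ and $F$ are real functions of the configuration, so
Eq.~(\ref{eq:weak}) applies. Along the Bohmian trajectory we therefore have
\begin{equation}
\nm{m\vb-P_t}\le\Delta_1,\qquad \Bigl\|\frac{dP_t}{dt}-F\Bigr\|\le\Delta_2 .
\label{eq:main}
\end{equation}
The first inequality says that the velocity agrees with the record. The
second says that the record obeys Newton's law. It is the second which
prevents the particle from jumping between classical orbits where they
cross.

The distribution of the velocity follows from the same estimate. Let
$w_t(a,b)$ be the expectation of $e^{i(a\hat x+b\hat p)}$ at time $t$,
which is the Fourier transform of the reduced Wigner function. Since
$\hat R$ commutes with $\hat x$ and $\hat p$,
\begin{multline*}
\frac{d}{ds}\,e^{i(1-s)(a\hat x+b\hat p)}e^{is(a\hat x+b\hat P_t)}\\
=ib\,e^{i(1-s)(a\hat x+b\hat p)}e^{is(a\hat x+b\hat P_t)}
\bigl[\hat P_t-\hat p-s\hbar\bigl(a+bmK_t(0)\bigr)\bigr].
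\end{multline*}
Integrating from $0$ to $1$, and using Eqs.~(\ref{eq:Delta})
and~(\ref{eq:main}), we obtain
\begin{equation}
\bigl|\Ex\,e^{i(aX+bm\vb)}-w_t(a,b)\bigr|
\le|b|\bigl(2\Delta_1+\hbar|a|+\hbar m|bK_t(0)|\bigr).
\label{eq:char}
\end{equation}

We must now choose $K$. Fix a real, smooth, even function $\tilde k$ with
support in $[-1,1]$ and $\tilde k(0)=2/\pi$. Then
$k(u)=\int_0^1d\nu\,\tilde k(\nu)\cos\nu u$ is an even Schwartz function
with $\int_0^\infty du\,k(u)=1$. For $\tau\le t$, the kernel
$K(u)=\tau^{-1}k(u/\tau)$ would give
\begin{equation}
e_0\le C\tau/t,\qquad e_1\le C\tau,\qquad e_2\le C\tau/t^2 .
\label{eq:es}
\end{equation}

For a general spectral density this kernel need not have the
form~(\ref{eq:K}), but it can be approximated by one which does. Suppose
that the shape is fixed, and consider the functions
\begin{equation}
K(u)=\int_0^\Omega d\nu\,h(\nu)I_0(\nu)\cos\nu u
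\label{eq:Kh}
\end{equation}
with $h$ continuous. They are dense among the even functions in
$C^1[-t_1,t_1]$. For if a continuous linear functional annihilates all of
them, its value on $\cos\nu u$ is an entire function of $\nu$ which
vanishes on a set of positive measure. That function vanishes identically,
so the functional annihilates every even polynomial, and is zero. The
Hahn--Banach theorem gives the density.

The $e_j$ depend continuously on $K$ in the $C^1$ norm. Given $\delta>0$,
we can therefore choose first $\tau$ and then $h$ so that all three are as
small as we please on $[\delta,t_1]$. This choice does not depend on
$\hbar$, $\gamma$ or $T$. The kernel~(\ref{eq:Kh}) is obtained from
Eq.~(\ref{eq:K}) by taking
\begin{equation*}
f(\nu)=\frac{\hbar}{\gamma}\,h(\nu)\tanh\frac{\hbar\nu}{2\kb T}.
\end{equation*}
Because $y\coth y$ is increasing,
\begin{equation*}
\Lambda\le\frac{\gamma\Omega}{\hbar}\coth\frac{\hbar\Omega}{2\kb T}
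\int_0^\Omega d\nu\,\frac{I_0(\nu)}{\nu}.
\end{equation*}
Eq.~(\ref{eq:eta}) thus gives
\begin{equation*}
\eta_j^2\le C\,\frac{\hbar}{\gamma}\tanh\frac{\hbar\Omega}{2\kb T}
\le\frac{C}{\Lambda},
\end{equation*}
where the constants depend on $h$. When $\Lambda\to\infty$, it follows that
$\Delta_1$ and $\Delta_2$ can be made arbitrarily small, uniformly on
$[\delta,t_1]$. Integrating Eq.~(\ref{eq:main}) from $s$ to $t$ now gives
Eq.~(\ref{eq:Newton}). The statement about the Wigner function follows from
Eq.~(\ref{eq:char}).

Finally, suppose that the coupling is weak. By Eq.~(\ref{eq:Lang}),
$\nm{F+V'(X)}\to0$ uniformly in $t$. Let $x_\delta(t)$ be the solution of
$m\ddot x=-V'(x)$ which has the same position and velocity as $X$ at time
$\delta$. Since $V'$ is Lipschitz, Eq.~(\ref{eq:Newton}) and Gronwall's
inequality give $\sup_{t\ge\delta}\nm{\vb-\dot x_\delta}\to0$. Hence
\begin{equation}
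\Ex\sup_{\delta\le t\le t_1}|X(t)-x_\delta(t)|^2\to0 .
\label{eq:path}
\end{equation}

The distributions of $X$ are tight in $C[0,t_1]$, because $\nm{X(0)}$ is
bounded and $\nm{m\vb}\le M_0$. By Eq.~(\ref{eq:path}), any limit point is
carried by paths which are Newtonian on $[\delta,t_1]$ for every $\delta>0$,
and hence on $[0,t_1]$. By Eqs.~(\ref{eq:char}) and~(\ref{eq:path}), its
phase space distribution at time $\delta$ has characteristic function
$\lim w_\delta$, the limit being taken along the subsequence. Now
\begin{equation*}
e^{-i(a\hat x+b\hat p)}\hat He^{i(a\hat x+b\hat p)}-\hat H
=\hbar\bigl(a\hat p/m+b\hat F\bigr)+O(\hbar^2),
\end{equation*}
where the remainder is a bounded operator. So
$|dw_t/dt|\le|a|M_0/m+|b|M_1+O(\hbar)$. Letting $\delta\to0$, we see that
the initial distribution has characteristic function $\lim w_0$, and is
therefore $\mu_0$. The limit point is thus unique, and the proof of (B) is
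complete.

\section{The Time-Scales for an Ohmic Bath}
\label{sec:times}

We return to the oscillator eigenstate of Section~\ref{sec:rest}, and take
$I(\nu)=2m\gamma\nu/\pi$ on $[0,\Omega]$. Put $D=2m\gamma\kb T$. Appleby's
two times~\cite{App2} are defined by
\begin{equation*}
\tc=\Bigl(\frac{3m^2\lb^2}{D}\Bigr)^{1/3},\qquad
\omega\gamma\,\ttc^{\,2}\ln\Omega\ttc=\frac{\lb}{\xm}.
\end{equation*}
We now allow $\Omega$ and $t\le t_1$ to vary with $\hbar$. We assume that
the coupling is weak, and that
\begin{equation}
\kb T\ge\hbar\Omega,\qquad \Omega\tc\ge1,\qquad \tc\to0 .
\label{eq:cond}
\end{equation}
The first condition implies
\begin{equation*}
\frac{2D}{\pi\hbar^2}\le S(\nu)\le\frac{3D}{\pi\hbar^2}
\qquad(0\le\nu\le\Omega).
\end{equation*}

Consider first the energy ensemble, with $t/\tc\to\infty$. Set
$\tau=(t\tc)^{1/2}$. Since $\Omega\tau\ge1$, the choice
$f(\nu)=\tilde k(\nu\tau)/S(\nu)$ gives exactly $K(u)=\tau^{-1}k(u/\tau)$.
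From Eq.~(\ref{eq:eta}),
\begin{equation*}
m\eta_1\le\frac{Cm\hbar}{(D\tau^3)^{1/2}}\le C\pmx\Bigl(\frac{\tc}{\tau}\Bigr)^{3/2}.
\end{equation*}
Together with Eq.~(\ref{eq:es}), this yields
\begin{equation}
\Delta_1\le C\bigl[(\tc/t)^{1/2}+(t\tc)^{1/2}\bigr]+m\epsilon ,
\label{eq:rate}
\end{equation}
which tends to zero if $\epsilon$ does. Also
$\hbar|K_t(0)|\le C\hbar/\tc\le C(\hbar D)^{1/3}\to0$, since
$D\le C\hbar^2\Lambda/\Omega$ is bounded. The right-hand side of
Eq.~(\ref{eq:char}) therefore vanishes in the limit.

The Wigner function of $\psi$ tends weakly to the uniform distribution on
the classical orbit. By Eq.~(\ref{eq:sol}), the reduced Wigner function at
time $t$ has the same limit. Thus $(X,m\vb)$ converges in distribution to
the classical ensemble. In particular, with probability tending to one,
$\vb$ is arbitrarily close to one of the values
$\pm\omega(\xm^2-X^2)^{1/2}$.

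Next let the ensemble be arbitrary. By Eq.~(\ref{eq:sigany}) and
Plancherel's theorem,
\begin{equation*}
\sigma^2\le3D\int_0^tds\,G(s)^2\le\frac{CDt^3}{m^2},\qquad\text{so that}\qquad
\frac{\sigma}{\lb}\le C\Bigl(\frac{t}{\tc}\Bigr)^{3/2}.
\end{equation*}
By Eq.~(\ref{eq:rest}), $\Ex|\vb|\to0$ whenever $t/\tc\to0$.

Lastly, take the coherent ensemble. An integration by parts shows that
$|\tilde G(\nu)|\le Cm^{-1}\min(t^2,t/\nu)$. Eq.~(\ref{eq:sigcoh}) then
gives
\begin{equation*}
\frac{\sigma^2}{\lb^2}\le C\,\frac{\xm}{\lb}\,\omega\gamma t^2
\max(1,\ln\Omega t).
\end{equation*}
The definitions imply
$\ttc^{\,2}\ln\Omega\ttc=2\kb T\tc^3/(3\hbar)$. So by
Eq.~(\ref{eq:cond}), $\ln\Omega\ttc$ is bounded away from zero. It follows
that $\sigma/\lb\le Ct/\ttc$ for $t\le\ttc$, and that $\Ex|\vb|\to0$
whenever $t/\ttc\to0$. This proves (C).

The two times can be very different. Take $T$ fixed, $\gamma\propto\hbar$
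and $\Omega\propto\hbar^{-1/2}$, which satisfies all our assumptions. Then
$\tc$ is of order $\hbar^{1/3}$, whereas $\ttc$ is of order
$|\ln\hbar|^{-1/2}$.

\section{Conclusion}

Both of Appleby's questions can now be answered for the oscillator model.
The choice of ensemble does change the conclusion, and decoherence does not
always produce classical trajectories. For the coherent ensemble, his time
$\ttc$ cannot be improved in order of magnitude. For the energy ensemble it
is replaced by the decoherence time $\tc$, which no ensemble can improve
on. For that ensemble, moreover, the whole trajectory becomes classical, at
the lowest possible threshold and without restriction to harmonic
potentials or special initial states.

Appleby also suggested that classical motion is tied to the information
stored in the environment. Our results support a qualified version of this.
What counts is the information held in the \emph{positions} of the bath
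particles, given the pure state which the bath actually occupies. A hot
coherent ensemble acts largely as a classical random force, and most of the
decoherence it causes arises from averaging over $\alpha$. In the energy
ensemble the decoherence arises from entanglement, and the nodes make that
entanglement legible in the configuration. It would be interesting to
relate the resulting conditional wave function to the stochastic equations
which Gambetta, Tilloy and Wiseman~\cite{GW,TW} obtain by conditioning on
Bohmian bath variables.

Some limitations should be noted. We have not estimated how large $N$ must
be, the time interval is fixed as $\hbar\to0$, and the initial state is a
product. We do not claim that the rate in Eq.~(\ref{eq:rate}) is optimal.
Finally, the construction in Section~\ref{sec:record} rests on the bath
states being real and stationary. This suggests that it extends to
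anharmonic environments, but we have not proved that it does.

\appendix
\section{Existence of Trajectories and Moment Bounds}
\label{app:mom}

The total potential in Eq.~(\ref{eq:H}) is smooth, with bounded derivatives
of order two and higher. For such potentials the Schr\"odinger evolution
preserves the Schwartz space, continuously in time~\cite{Fuji}. Theorem~1
of Teufel and Tumulka~\cite{TT} states that Bohmian trajectories exist
almost surely on $[0,t_1]$, and preserve the $|\Psi|^2$ distribution, if the
current is $C^1$ and if both the current and the convective derivative of
$|\Psi|^2$ are absolutely integrable over time and configuration space.
The convective derivative is bounded by
$2|\Psi||\partial_t\Psi|+C|\nabla\Psi|^2$, so these conditions hold.

In Eq.~(\ref{eq:Lang}) we have $|V'(x)|\le C(1+|x|)$,
$|\Gamma(t)|\le\Gamma(0)$ and $\|\hat B_0\|=\hbar\Lambda^{1/2}$. Gronwall's
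inequality, applied to $\nm{\hat x(t)}+\nm{\hat p(t)}$, bounds this quantity
in terms of its initial value, $V$, $m$, $t_1$, $\Gamma(0)$ and
$\hbar^2\Lambda$. This gives $M_0$ and $M_1$. To obtain $M_2$, differentiate
Eq.~(\ref{eq:Lang}) and use
\begin{equation*}
\frac{d}{dt}V'(\hat x)=\frac{1}{m}V''(\hat x)\hat p-\frac{i\hbar}{2m}V'''(\hat x),
\qquad \Bigl\|\frac{d\hat B_0}{dt}\Bigr\|\le\Omega\hbar\Lambda^{1/2},
\qquad |\dot\Gamma|\le\Omega\Gamma(0).
\end{equation*}

We also need higher moments in the energy ensemble. For these, only
uniformity in $N$ is required. Write $\|\hat O\|_s$ for $\|\hat O(s)\|$.
Choose $\nu_0>0$ so that $\xi$ vanishes on $[0,\nu_0]$. Let $\mathscr L$
consist of $\hat x$, $\hat p$, $\hat B_0(u)$ and $\hat q_{r,0}(u)$, for all
real $u$ and all $r$ with $\omega_r\ge\nu_0$. These are regarded as
Schr\"odinger operators labelled by $u$, and they include the corresponding
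$\hat\pi_r$. Their commutators are c-numbers, bounded uniformly in $N$.

Let $\mu(s)$ be the supremum of $\|\hat L_1\cdots\hat L_j\|_s$ over all
products of $j\le4$ members of $\mathscr L$, including the empty product.
The initial bath state is Gaussian with bounded covariances, so $\mu(0)$ is
bounded uniformly in $N$. Given a product and a time $t$, replace each
label $u$ by $u+t-s$, and differentiate the Heisenberg operator at time $s$
with respect to $s$. The free motion of the bath cancels. What remains is a
sum of products in which one factor has been replaced by $\hat p/m$, by
$\hat F$, or by a bounded multiple of $\hat x$. Any factor $V'(\hat x)$ can
be commuted to the left, at the cost of shorter products multiplied by
bounded derivatives of $V$. Therefore
\begin{equation*}
\mu(t)\le\mu(0)+C\int_0^tds\,\mu(s).
\end{equation*}
The function $\mu$ is finite and locally bounded for each $N$, because the
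same argument, applied to a single $\alpha$, gives a bound which is
polynomial in the $n_r$. Gronwall's inequality now shows that $\mu$ is
bounded uniformly in $N$. In particular, if $\hat n_r$ is the number
operator and $\omega_r\ge\nu_0$,
\begin{equation}
\|\hat x^2\|_s\le C,\qquad\|(1+\hat n_r)\hat x^2\|_s\le C\qquad(s\le t_1).
\label{eq:mom}
\end{equation}

\section{Linear Response of the Record}
\label{app:resp}

In this appendix we prove Eq.~(\ref{eq:resp}). Constants may depend on
everything except $N$, $r$, $\alpha$ and the time arguments. The method of
projecting each oscillator off its initial state is borrowed from
Pickl's treatment of mean field limits~\cite{Pickl}.

Call an oscillator \emph{active} if $\omega_r\ge\nu_0$ and $n_r\le n_+$.
Only active oscillators contribute to $\hat O$, and we set $\hat o_r=0$ for
the others. Put $b_r=d_rg_r$. We have $|d_r|\le C|g_r|$ and
$\sum_rg_r^2\le\Omega\Gamma(0)/\hbar$. Also $\max_r|g_r|\to0$ in the
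continuum limit. Hence
\begin{equation}
\sum_r|b_r|\le C,\qquad\sum_rb_r^2\to0 .
\label{eq:b}
\end{equation}
Differentiating $e^{is\hat H/\hbar}\hat O_0(t-s)e^{-is\hat H/\hbar}$ with
respect to $s$ gives the exact formula
\begin{equation}
\hat O(t)=\hat O_0(t)+\int_0^tds\,e^{is\hat H/\hbar}\,
\hat x\sum_rb_r\hat y_r(t-s)\,e^{-is\hat H/\hbar},
\label{eq:Duh}
\end{equation}
where
\begin{equation*}
\hat y_r(u)=i\,e^{i\omega_ru\hat n_r}
[\hat q_r\cos\omega_ru-\hat\pi_r\sin\omega_ru,\hat o_r]\,e^{-i\omega_ru\hat n_r}.
\end{equation*}
Thus $\mathcal K(u)=\sum_rb_r\Ex\av{\hat y_r(u)}$. The commutator is a
differential operator of order at most one, with bounded coefficients, and
only finitely many values of $n_r$ occur. So for any vector $\Phi$,
\begin{equation}
\nm{\hat y_r\Phi}\le C\|(1+\hat n_r)^{1/2}\Phi\| .
\label{eq:y}
\end{equation}

We first show that each oscillator is almost undisturbed. For an active
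oscillator let $\hat\Pi_r$ be the projector onto the orthogonal complement
of $\varphi_{n_r}$, and otherwise let $\hat\Pi_r=0$. Then
$[\hat H,\hat\Pi_r]=\hbar g_r\hat x[\hat q_r,\hat\Pi_r]$, and the last
commutator has operator norm at most $(n_++\frac12)^{1/2}$. Since
$\|\hat\Pi_r\|_0=0$, it follows that $\|\hat\Pi_r\|_s\le C|g_r|$. By the
Cauchy--Schwarz inequality and Eq.~(\ref{eq:mom}),
\begin{equation}
\|(1+\hat n_r)^{1/2}\hat\Pi_r\hat x\|_s^2
\le\|\hat\Pi_r\|_s\,\|(1+\hat n_r)\hat x^2\|_s
\le C\max_r|g_r|=:\delta_N^2 ,
\label{eq:deltaN}
\end{equation}
and $\delta_N\to0$.

Next we replace $\hat y_r$ by its expectation in $\varphi_{n_r}$. We have
\begin{equation*}
\hat y_r-\av{\hat y_r}=(\hat y_r-\av{\hat y_r})\hat\Pi_r+\hat T_r,\qquad
\hat T_r=\hat\Pi_r\hat y_r(1-\hat\Pi_r).
\end{equation*}
By Eqs.~(\ref{eq:y}) and~(\ref{eq:deltaN}), the first terms contribute at
most $C\delta_N\sum_r|b_r|$ to the norm of the integrand in
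Eq.~(\ref{eq:Duh}). The operators $\hat T_r$ are uniformly bounded, and
$\hat T_r=\hat\Pi_r\hat T_r$. For $r\ne r'$ we therefore have
\begin{equation*}
\langle\hat T_r\Phi|\hat T_{r'}\Phi\rangle
=\langle\hat T_r\hat\Pi_{r'}\Phi|\hat T_{r'}\hat\Pi_r\Phi\rangle .
\end{equation*}
Taking $\Phi=\hat x\Psi_\alpha(s)$ and averaging over $\alpha$, we get
\begin{equation*}
\Bigl\|\sum_rb_r\hat T_r\hat x\Bigr\|_s^2
\le C\sum_rb_r^2+C\delta_N^2\Bigl(\sum_r|b_r|\Bigr)^2 .
\end{equation*}
Both contributions tend to zero, by Eq.~(\ref{eq:b}).

Finally, consider
$\mathcal E=\sum_rb_r(\av{\hat y_r}-\Ex\av{\hat y_r})$. The $n_r$ are
independent and the $\av{\hat y_r}$ are bounded. Hence $\mathcal E$ is
bounded, and $\Ex|\mathcal E|^2\le C\sum_rb_r^2\to0$. By the
Cauchy--Schwarz inequality and Eq.~(\ref{eq:mom}),
\begin{equation*}
\|\mathcal E\hat x\|_s^2\le\bigl(\Ex|\mathcal E|^4\bigr)^{1/2}\|\hat x^2\|_s\to0 .
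\end{equation*}
All these estimates are uniform in the time arguments. Inserting them in
Eq.~(\ref{eq:Duh}) gives Eq.~(\ref{eq:resp}).

\end{document}
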